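\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\AAA{\mathbb{A}}
\def\ZZ{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\calS{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Theta correspondence and Arthur packets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a $p$-adic field, stable range theta lifts attach a packet to every $A$-parameter of an even orthogonal or unitary group. Chen and Zou proved that this packet, with its labeling, does not depend on the dual pair, and that it is the $A$-packet when the group is quasi-split. We give a shorter proof, which obtains the members, their multiplicities and their labels from one equality of automorphic multiplicities. It uses neither M{\oe}glin's construction of general $A$-packets nor their multiplicity-freeness, and it computes no intertwining operator.
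\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an even orthogonal or unitary group over a $p$-adic field, and let $H$ be a symplectic or quasi-split unitary group such that $(G,H)$ is a dual pair in the stable range. Arthur \cite{Art} and Mok \cite{Mok} have defined the $A$-packets of $H$. Lifting some of them to $G$ produces packets of $G$, whether or not $G$ is quasi-split. These \emph{$\theta$-packets} are the local factors in the multiplicity formula of \cite{CZ2}. The main theorem of Chen and Zou \cite{CZ1} says that they do not depend on $H$, and that they agree with the $A$-packets of $G$ in the quasi-split case. This paper gives a new proof of that theorem.

\subsection{Adams conjecture}
Adams \cite{Ada} predicted that the theta lift sends the $A$-packet of a parameter $\psi$ into the $A$-packet of a parameter $\theta(\psi)$, obtained from $\psi$ by a twist and the addition of one summand. In the stable range he predicted a bijection, once all pure inner forms of $G$ are taken together. The theorem of Chen and Zou is a refinement, since it also matches the \emph{labels}, that is, the characters of the component group attached to the members of a packet.

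\subsection{Some earlier results}
For orthogonal-symplectic pairs, M{\oe}glin \cite{Moe} proved the statement about sets by following her explicit construction of $A$-packets through Kudla's filtration. Her parametrization is compared with Arthur's in \cite{Xu2}. Baki\'c--Hanzer \cite{BH} and Hazeltine \cite{Haz} start from her theorem and go below the stable range. J.~Chen \cite{Che} has recently treated metaplectic groups, again through an explicit construction of the packets.

The proof in \cite{CZ1} is the closest to ours. Following Gan--Ichino \cite{GI3}, it globalizes $\psi$ and uses J.-S.~Li's inequalities between automorphic multiplicities. To make these equalities it needs a supercuspidal local component. So it enlarges $\psi$ and the group, and afterwards descends with the help of M{\oe}glin's construction. The labels are found by a separate argument. This requires an explicit equivariant map, a comparison of normalized intertwining operators on $G$ and $H$, the local intertwining relation, and formulas for contragredients and changes of Whittaker data.

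\subsection{Idea of the proof}
We keep the global framework of \cite{GI3,CZ1} and change three things.

First, the supercuspidal component is replaced by the Aubert dual of a discrete series. Its exponents are negative, so every automorphic realization is square-integrable. Every parameter of good parity has a globalization with such a component, so nothing has to be enlarged or descended.

Second, the labels are read off from the resulting equality of multiplicities. We vary the representation at a few auxiliary places and keep it fixed elsewhere. The unknown contribution of the other places, including the sign characters, is then determined by testing a single member of the packet, the Langlands quotient with trivial label.

Third, the auxiliary places need very little local theory. For tempered $\psi$ it suffices to know that the two constituents of one induced representation lift to the two constituents of another. For general $\psi$ the auxiliary representations are Langlands quotients built from supercuspidal ones, to which the tempered case applies. The only input relating theta lifts to labels is that, in almost equal rank, the generic member of a tempered packet lifts to the generic member.

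Several ingredients have precedents. Co-tempered parameters at auxiliary places are used in \cite[Chapter 7]{Art} and \cite{LiW}. Aubert duals of discrete series are the strongly negative representations studied by Mui\'c and Tadi\'c (see \cite{Tad}), and Ito \cite{Ito} deduces square-integrability from the local exponents of unramified components. Langlands' criterion is applied in rank one in \cite[Section 7]{CZ2}, and the $L$-packet inside $\Pi_{\theta(\psi)}$ is studied for generic $\psi$ in \cite[Section 6]{CZ2}. The computation behind Lemma \ref{rank} is due to Howe and Li. Like \cite{CZ1}, we take the endoscopic classification for quasi-split groups as given; see \cite{AGIKMS} for its status.

Section \ref{sec:main} states the theorem and the results we quote. Section \ref{sec:ind} contains the local lemmas on theta lifts, and Section \ref{sec:prep} sets up the globalization. Section \ref{sec:comp} compares multiplicities, and Section \ref{sec:end} finishes the proof.

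\section{Statement of main results}\label{sec:main}

Let $F$ be a local field of characteristic $0$ or a number field. In Case $O$, let $E=F$ and let $V$ be an orthogonal space of dimension $2n$. In Cases $U_0$ and $U_1$, let $E/F$ be quadratic and let $V$ be a Hermitian space of dimension $2n$ and $2n-1$ respectively. Let $G=G(V)$ be the full isometry group. Let $H=H_r$ be the isometry group of the split symplectic or skew-Hermitian space $W_{(r)}$, which has dimension $2r$, $2r+1$, $2r$ in the three cases. Unless we say otherwise,
\[
r>\dim V,\qquad\text{so that}\qquad \ell:=r-n>\tfrac12\dim V.
\]

We fix the additive character $\psi_F$, the splitting characters $\chi_V,\chi_W$, the quasi-split pure inner form $V^+$ and the Whittaker data of $G(V^+)$ and $H$ as in \cite[Section 2]{CZ1}. In Case $O$, $\chi_V$ is the discriminant character and $\chi_W=1$. There $V^+$ and the Whittaker data depend on a constant $c\in F^\times$, which we allow to be arbitrary. For $p$-adic $F$, the other pure inner form, if it exists, is $V^-$. Removing $k$ hyperbolic planes from both spaces preserves $\ell$ and the inequality $r>\dim V$.

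We write $\nu=|\cdot|_E$, and $\tau^*$ for the conjugate dual of a representation $\tau$ of $GL_k(E)$. The symbols $\times$ and $\rtimes$ denote normalized induction. Let $\pi_0$ be irreducible tempered, and let $\tau_1,\dots,\tau_m$ be essentially square-integrable with negative exponents, arranged in increasing order of exponent. Then $L(\tau_1,\dots,\tau_m;\pi_0)$ denotes the unique irreducible subrepresentation of $\tau_1\times\dots\times\tau_m\rtimes\pi_0$. It is also the unique irreducible quotient of $\tau_1^*\times\dots\times\tau_m^*\rtimes\pi_0$. We use the same notation for an unordered list.

\subsection{Theta lifts}
Let $F$ be local and let $\omega$ be the Weil representation of $G\times H$. For an irreducible representation $\pi$ of $G$, let $\theta(\pi)=\theta^r(\pi)$ be its theta lift. It is irreducible and determines $\pi$, by Howe duality \cite{GT}. If all data are unramified and $\pi$ is spherical with $L$-parameter $\phi$, then $\theta(\pi)$ is spherical with $L$-parameter
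\begin{equation}\label{satake}
\phi\chi_W^{-1}\chi_V+\chi_V(\nu^{-\ell}+\nu^{-\ell+1}+\dots+\nu^{\ell});
\end{equation}
see \cite{Kud} and \cite[Section 4]{CZ2}.

For $p$-adic $F$ and any $r\geq0$, the big lifts are $\Theta^r(\pi)=(\omega\otimes\pi^\vee)_G$ and $\Theta_V(I)=(\omega\otimes I^\vee)_H$, where $I$ is a representation of $H$ of finite length. Thus
\[
\Hom_G(\Theta_V(I),\pi)=\Hom_{G\times H}(\omega,\pi\boxtimes I)=\Hom_H(\Theta^r(\pi),I).
\]
The functor $\Theta_V$ is additive and turns injections into surjections.

\subsection{Unitary representations of low rank}
We use the following theorems of J.-S.~Li \cite{Li1,Li2,Li3}. For an adelic representation, $m$ and $m_{disc}$ denote its multiplicities as a subrepresentation of the automorphic forms and of the square-integrable automorphic forms.

\begin{itemize}
\item[(L1)] Locally, if $\pi$ is unitary, then $\theta(\pi)$ is unitary of rank $\dim V$ in the sense of Howe. It determines the pair $(V,\pi)$ among pure inner forms and their unitary representations.
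\item[(L2)] Let $\sigma$ be a discrete automorphic representation of $H$ with one local component of rank $N<r$. Then $\sigma=\bigotimes_v\theta(\pi_v)\otimes(\chi\circ\det)$. Here $\bigotimes_v\pi_v$ is a unitary representation of $G(V')(\AAA)$ for a global space $V'$ of dimension $N$, and $\chi$ is an automorphic character of $E^1$, trivial in Case $O$.
\item[(L3)] If $\pi=\bigotimes_v\pi_v$ is unitary, then $m_{disc}(\pi)\leq m_{disc}\big(\bigotimes_v\theta(\pi_v)\big)\leq m(\pi)$.
\end{itemize}

\subsection{Local and global classifications}
In this subsection $G$ stands for $G(V^+)$ or $H$. A local $A$-parameter $\psi$ is viewed as a representation of $L_E\times SL_2(\mathbb C)$, and is bounded on the Weil group unless it arises by localization. Its component group $\calS_\psi$ is the $\ZZ/2\ZZ$-vector space with a basis element $a_i$ for each distinct irreducible summand that is (conjugate) self-dual with the parity of $\psi$. If all summands are of this kind, $\psi$ has \emph{good parity}. Let $z_\psi\in\calS_\psi$ be the sum of the $a_i$ with multiplicities, and put $\overline{\calS}_\psi=\calS_\psi/\langle z_\psi\rangle$. The $A$-packet is a representation
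\[
\Pi_\psi=\bigoplus_\pi M^A_\psi(\pi)\boxtimes\pi
\]
of $\overline{\calS}_\psi\times G$. The characters in $M_\psi^A(\pi)$ are the labels of $\pi$. For a tempered parameter $\phi$ over a $p$-adic field, each character $\eta$ of $\overline{\calS}_\phi$ is the label of exactly one member, and these members are distinct. We write $\pi(\phi,\eta)$ for it, or $\sigma(\phi,\eta)$ on $H$.

We need five facts from \cite{Art,Mok}; see \cite{AG1,AGIKMS} for the full orthogonal group. In (A3) and (A4) the field is $p$-adic.

\begin{itemize}
\item[(A1)] Let $\phi_\psi$ be the $L$-parameter associated with $\psi$. Each member of its $L$-packet occurs exactly once in $\Pi_\psi$, with label pulled back along $\calS_\psi\to\calS_{\phi_\psi}$ (\cite[Proposition 7.4.1]{Art}, \cite[Proposition 8.4.1]{Mok}). We call the one with trivial label the \emph{base point}, and denote it by $\pi_\psi$, or $\sigma_\psi$ on $H$. For unramified data it is the spherical member.
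\item[(A2)] Let $\psi=\psi_1+\psi_0+\psi_1^*$, and let $\tau$ be the representation of $GL_k(E)$ attached to $\psi_1$. Then $\Pi_\psi=\tau\rtimes\Pi_{\psi_0}$ as representations of $\calS_{\psi_0}\times G$ (\cite[Proposition 2.4.3]{Art}, \cite[Proposition 3.4.4]{Mok}).
\item[(A3)] Suppose that $\psi$ is \emph{co-tempered}, that is, obtained from a tempered $\phi$ by exchanging the two copies of $SL_2$. Then $\Pi_\psi$ consists of the Aubert duals of the $\pi(\phi,\eta)$, each once. The dual of $\pi(\phi,\eta)$ has label $\eta\gamma$, where $\gamma$ depends only on $\psi$ (\cite[Section 7.1]{Art}, \cite[Corollary 4.4.5 and Section 5]{AGIKMS}; see also \cite[Section 6]{Xu2}).
\item[(A4)] Let $\phi=\sum_i\rho_i\boxtimes S_{d_i}$ be a tempered parameter of good parity, where the $\rho_i$ are pairwise inequivalent irreducible representations of $W_E$. Then $\pi(\phi,\eta)$ is square-integrable. If $d_i\geq3$, or if $d_i=2$ and $\eta(a_i)=1$, it embeds in $\rho_i\nu^{(d_i-1)/2}\rtimes\pi(\phi',\eta)$, where $\phi'$ has $d_i-2$ in place of $d_i$. If there is no such $i$, it is supercuspidal. (This is M{\oe}glin's description of discrete series; see \cite{Xu1} and \cite[Appendix C]{AGIKMS}.)
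\item[(A5)] Let $\psi$ be a global elliptic parameter, with sign character $\epsilon_\psi$ of $\overline{\calS}_\psi$. If $\pi_v$ is the base point of $\psi_v$ for almost all $v$, then
\[
m_{disc}\Big(\bigotimes_v\pi_v\Big)=\dim\Big(\epsilon_\psi\otimes\bigotimes_vM^A_{\psi_v}(\pi_v)\Big)^{\calS_\psi}.
\]
\end{itemize}

\begin{remark}
The proof of (A1) expands the endoscopic character identities in standard characters and compares leading terms. For $O(2n)$ one includes the twisted identities of \cite[Theorem 2.2.4]{Art}. The same proof shows that the members outside the $L$-packet have Langlands exponents of smaller length.

For an unbounded localization, the packet is defined by (A2) and semisimplified. There $\psi_0$ is bounded and $\psi_1$ is a sum of bounded parameters twisted by $\nu^s$ with $0<s<\frac12$. Statement (A1) persists, because the constituents of a standard module other than its Langlands quotient have shorter exponents \cite[Chapters IV and XI]{BW}.
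\end{remark}

\subsection{Theta packets}
For a local or global parameter $\psi$ of $G=G(V)$, put
\[
\theta(\psi)=\theta^r(\psi)=\psi\chi_W^{-1}\chi_V+\chi_V\boxtimes S_{2\ell+1},
\]
where the last summand is trivial on the Deligne $SL_2$. Since $2\ell+1>\dim V$, the natural map $\calS_\psi\to\overline{\calS}_{\theta(\psi)}$ is an isomorphism. We use it to regard labels on $H$ as characters of $\calS_\psi$. Locally, define
\[
M^r_\psi(\pi)=M^A_{\theta^r(\psi)}(\theta^r(\pi)),\qquad
\Pi^{\theta,r}_\psi(G)=\bigoplus_\pi M_\psi^r(\pi)\boxtimes\pi .
\]
This representation of $\calS_\psi\times G$ is the $\theta$-packet of \cite{CZ1}.

We quote one result on theta lifts outside the stable range.

\begin{itemize}
\item[(T)] Let $F$ be $p$-adic and let $\phi$ be a tempered parameter of $G(V^+)$. The theta lift of $\pi(\phi,1)$ to $H_n$ is $\sigma(\theta^n(\phi),1)$, where $\theta^n(\phi)=\phi\chi_W^{-1}\chi_V+\chi_V$.
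\end{itemize}
This is the case of the trivial label in \cite[Theorem 4.4]{GI2} and \cite[Section 4]{AG1}; see \cite[Section 6]{CZ2} for the present normalizations. Both representations are the generic members of their packets. So (T) expresses only the preservation of Whittaker models (cf.\ \cite{GRS}) and the effect of the lift on $L$-parameters \cite[Appendix C]{GI1}.

\begin{theorem}\label{main}
Let $F$ be a non-Archimedean local field of characteristic $0$, and let $\psi$ be an $A$-parameter of $G=G(V)$, bounded on the Weil group.
\begin{enumerate}
\item The representation $\Pi_\psi^{\theta,r}(G)$ of $\calS_\psi\times G$ is independent of $r>\dim V$.
\item If $V=V^+$, it is isomorphic to the $A$-packet $\Pi_\psi$.
\item If $V=V^-$, then $z_\psi$ acts on it by $-1$.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are the main theorem of \cite{CZ1}. Part (3) is needed in the course of the proof. If $V=0$, then $\omega$ is a character of $H$ and is the only member of $\Pi_{\theta(\psi)}$. All our statements are trivial in that case, and we assume $V\neq0$ whenever we globalize.

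\section{Compatibility with parabolic inductions}\label{sec:ind}

In this section $F$ is $p$-adic. We say that a representation of $H$ \emph{descends} if it is the lift of an irreducible unitary representation of $G(V^+)$ or $G(V^-)$.

\subsection{A criterion}

\begin{lemma}\label{rank}
Let $V,V'\in\{V^+,V^-\}$, and let $\sigma=\theta(\pi')$ for an irreducible unitary representation $\pi'$ of $G(V')$.
\begin{enumerate}
\item We have $\Theta_{V'}(\sigma)=\pi'$, and $\Theta_V(\sigma)=0$ if $V\neq V'$.
\item Suppose that $\sigma$ is the unique irreducible subrepresentation of a representation $I$ of finite length. If $\pi$ is an irreducible quotient of $\Theta_V(I)$, then $(V,\pi)=(V',\pi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G'=G(V')$. Let $Y\subset W_{(r)}$ be maximal isotropic and let $U$ be the unipotent radical of its stabilizer. Let $Z\subset U$ be the subgroup acting trivially on $Y^\perp$, whose characters correspond to symmetric or Hermitian forms on $Y$. In the mixed model, $\omega_V$ consists of Schwartz functions on $\Hom(Y,V)$, and $Z$ acts at a point $x$ by the form pulled back along $x$. The functions are scalar except in Case $U_0$, where their values lie in a Heisenberg representation.

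Fix a surjection $x_0:Y\to V'$ and let $T$ be the pulled-back form. A splitting of $x_0$ embeds $G'$ in the stabilizer of $T$ in $GL(Y)$. The points of $\Hom(Y,V)$ giving the form $T$ make up the free orbit $G'x_0$ if $V=V'$, and there are none otherwise. Hence the twisted Jacquet module $(\omega_V)_{Z,T}$ vanishes if $V\neq V'$, while
\[
(\omega_{V'})_{Z,T}=C_c^\infty(G')\otimes\rho .
\]
Here $\rho$ is the fibre at $x_0$, a representation of $G'\ltimes U$ that is irreducible under $U$. The two copies of $G'$ act on $C_c^\infty(G')$ by left and right translation.

The functor $\calF(I)=(I\otimes\rho^\vee)_U$, from representations of $H$ to those of $G'$, is exact. It sends $\omega_{V'}$ to $C_c^\infty(G')$, and $\omega_V$ to $0$ if $V\neq V'$. It follows that
\begin{equation}\label{F}
\calF(\Theta^r(\pi))=\pi^\vee\ \text{ if }V=V',\qquad \calF(\Theta^r(\pi))=0\ \text{ otherwise},
\end{equation}
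for every irreducible representation $\pi$ of $G(V)$. By (L1), $\sigma$ has a non-zero twisted Jacquet module for some form of rank $\dim V'$. Every such form occurring in $\omega_{V'}$ is conjugate to $T$. So $\sigma_{Z,T}$ is a non-zero sum of copies of $\rho|_U$, and \eqref{F} gives $\calF(\sigma)=\pi'^\vee$.

For (1), apply $\calF$ to the surjection $\omega_V\to\Theta_V(\sigma)\boxtimes\sigma$. This gives the vanishing when $V\neq V'$. When $V=V'$ it gives a surjection $C_c^\infty(G')\to\Theta_{V'}(\sigma)\boxtimes\pi'^\vee$, so the non-zero representation $\Theta_{V'}(\sigma)$ is a quotient of $\pi'$.

In (2) there is a non-zero map $\Theta^r(\pi)\to I$, whose image contains $\sigma$. Thus $\pi'^\vee=\calF(\sigma)$ is a subquotient of $\calF(\Theta^r(\pi))$, and \eqref{F} concludes.
\end{proof}

\subsection{Kudla's filtration}
Let $\xi_k$ be the character of $GL_k(E)$ with cuspidal support $\nu^{-\ell},\nu^{-\ell+1},\dots,\nu^{-\ell+k-1}$. If $V$ contains $k$ hyperbolic planes, let $V_0$ be their complement.

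\begin{lemma}\label{kudla}
Let $I_0$ be a representation of $H_{r-k}$ of finite length.
\begin{enumerate}
\item Let $\tau$ be a representation of $GL_k(E)$ of finite length whose cuspidal support does not contain $\nu^{-\ell}$. Then
\[
\Theta_V(\tau\chi_V\rtimes I_0)\simeq\tau^*\chi_W\rtimes\Theta_{V_0}(I_0),
\]
where the right side is zero if $V_0$ does not exist.
\item There is a surjection $\Theta_V(\xi_k\chi_V\rtimes I_0)\to\Theta_V(I_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Frobenius reciprocity, the left sides are coinvariants of the Jacquet module of $\omega$ for the Levi subgroup $GL_k(E)\times H_{r-k}$. This module has Kudla's filtration (\cite{Kud}, \cite[Section 5]{AG2}), with graded pieces $J^0,\dots,J^k$. The piece $J^a$ is zero if $a$ exceeds the Witt index of $V$. The quotient $J^0$ is $\xi_k\chi_V\boxtimes\omega_{V,W_{(r-k)}}$, which gives (2).

For $a<k$, the $GL_k(E)$-module $J^a$ is induced from $GL_{k-a}(E)\times GL_a(E)$, with the first factor acting by $\xi_{k-a}\chi_V$. So some element of the Bernstein center kills these pieces and is invertible on $\tau\chi_V$. Therefore only the submodule $J^k$ contributes in (1). It is induced to $G$ from $C_c^\infty(GL_k(E))\otimes\omega_{V_0,W_{(r-k)}}$, and its coinvariants are the right side of (1).
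\end{proof}

\subsection{Langlands data}
Let $\tau_1,\dots,\tau_m$ be essentially square-integrable representations with negative exponents and total size $k$, none having $\nu^{-\ell}$ in its cuspidal support. Let $\pi_0$ and $\sigma_0$ be irreducible tempered representations of $G(V_0)$ and $H_{n-k}$. Put
\[
\pi=L(\tau_1\chi_W,\dots,\tau_m\chi_W;\pi_0),\qquad
\sigma=L(\tau_1\chi_V,\dots,\tau_m\chi_V,\chi_V\nu^{-\ell},\dots,\chi_V\nu^{-1};\sigma_0).
\]

\begin{lemma}\label{langlands}
If $\sigma$ descends and $\pi_0$ is a quotient of $\Theta_{V_0}(\xi_\ell\chi_V\rtimes\sigma_0)$, then $\sigma=\theta(\pi)$.
\end{lemma}

\begin{proof}
Order the $\tau_i$ by increasing exponent and put $\tau=\tau_1\times\dots\times\tau_m$. Let $\zeta_j$ be the character of $GL_j(E)$ with cuspidal support $\nu^{-j},\dots,\nu^{-1}$, so that $\zeta_\ell=\xi_\ell$. We claim that $\tau\times\zeta_j$ embeds in the product of the $\tau_i$ and $\nu^{-j},\dots,\nu^{-1}$, taken in increasing order of exponent.

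We use induction on $m+j$; the cases $m=0$ and $j=0$ are clear. If $\tau_1$ has exponent at most $-j$, leave it in front and apply the induction hypothesis to the rest. Otherwise all exponents lie strictly between $-j$ and $0$. Then no segment of a $\tau_i$ begins at $\nu^0$ or ends at $\nu^{-j-1}$ or $\nu^{-j}$, so none is juxtaposed to the segment of $\zeta_j$ or $\zeta_{j-1}$. By \cite{BLM}, the product of a character and an essentially square-integrable representation with non-juxtaposed segments is irreducible, so its factors commute. Hence
\[
\tau\times\zeta_j\simeq\zeta_j\times\tau\subset\nu^{-j}\times\zeta_{j-1}\times\tau\simeq\nu^{-j}\times\tau\times\zeta_{j-1},
\]
and the claim follows.

Thus $\sigma$ is the unique irreducible subrepresentation of $I=\tau\chi_V\times\xi_\ell\chi_V\rtimes\sigma_0$. By Lemma \ref{kudla}(1) and the hypothesis, $\Theta_V(I)$ maps onto $\tau^*\chi_W\rtimes\pi_0$, hence onto $\pi$. Now apply Lemma \ref{rank}(2).
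\end{proof}

\section{Preparations}\label{sec:prep}

\subsection{A special class of parameters}

\begin{definition}
A parameter of $G$ over a $p$-adic field is \emph{separated} if it has good parity and has the form $\psi=\sum_i\rho_i\boxtimes S_1\boxtimes S_{d_i}$, where the $\rho_i$ are irreducible representations of $W_E$, distinct from each other and from $\chi_W$.
\end{definition}

For such a $\psi$ and a character $\eta$ of $\calS_\psi$, put
\[
b_i=\begin{cases}1&d_i\text{ odd},\\0&d_i\text{ even and }\eta(a_i)=1,\\2&d_i\text{ even and }\eta(a_i)=-1.\end{cases}
\]
Let $\phi_\eta=\sum_i\rho_i\boxtimes S_{b_i}\boxtimes S_1$, a tempered parameter of dimension $\dim V-2k$ for some $k$. We still write $\eta$ for the induced character of $\calS_{\phi_\eta}$; note that $\eta(z_{\phi_\eta})=\eta(z_\psi)$. Let $\Delta_\eta$ be the list of the representations $\rho_i\chi_W^{-1}\nu^{-x}$, with $x=\frac{b_i+1}2,\frac{b_i+3}2,\dots,\frac{d_i-1}2$.

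\begin{lemma}\label{separated}
Let $\psi$ be separated. The packet $\Pi_{\theta^r(\psi)}$ is multiplicity-free and has exactly one member with each label $\eta$, namely
\[
\sigma^r_\eta=L\big(\Delta_\eta\chi_V,\chi_V\nu^{-\ell},\dots,\chi_V\nu^{-1};\sigma(\theta^{n-k}(\phi_\eta),\eta)\big).
\]
The packet $\Pi_\psi$ is multiplicity-free and has exactly one member with each label $\eta$ trivial on $z_\psi$, namely
\[
\pi^A_\eta=L\big(\Delta_\eta\chi_W;\pi(\phi_\eta,\eta)\big).
\]
The latter is the Aubert dual of a square-integrable representation.
\end{lemma}

\begin{proof}
Let $\phi=\sum_i\rho_i\boxtimes S_{d_i}\boxtimes S_1$. Apply (A4) repeatedly, always with the largest available exponent. This embeds $\pi(\phi,\eta)$ in a representation induced from the members of $(\Delta_\eta\chi_W)^*$, in decreasing order of exponent, and the supercuspidal representation $\pi(\phi_\eta,\eta)$.

Aubert duality changes the signs of the exponents in this cuspidal term of the Jacquet module \cite[Th\'eor\`eme 1.7]{Aub}. A supercuspidal subquotient of a Jacquet module is also a quotient of it. So Frobenius reciprocity identifies the dual of $\pi(\phi,\eta)$ with $\pi_\eta^A$. By (A3), its label is $\eta\gamma$ with $\gamma$ fixed. For $\eta=1$ it is the base point, so $\gamma=1$ by (A1). The same argument applies to $\theta^r(\psi)$, since $\chi_V$ differs from all $\rho_i\chi_W^{-1}\chi_V$.
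\end{proof}

\subsection{Square-integrability}

\begin{lemma}\label{L2}
Let $V$ be a space over a number field, and let $\pi=\bigotimes_v\pi_v$ be an irreducible unitary representation of $G(V)(\AAA)$. Suppose that $\pi_w$ is the Aubert dual of a square-integrable representation, for some finite place $w$. Then $m_{disc}(\pi)=m_{disc}\big(\bigotimes_v\theta^r(\pi_v)\big)$ for all $r>\dim V$.
\end{lemma}

\begin{proof}
By (L3), it suffices to show that every form $f$ in an automorphic realization of $\pi$ is square-integrable. This can be checked on the identity component $G^\circ$ and its translates. The center of $G^\circ$ is anisotropic, because there is a square-integrable representation at $w$.

Let $P=MN$ be a proper parabolic subgroup of $G^\circ$, and let $A_M$ be the split center of $M$. The normalized constant term along $P$ factors through the normalized Jacquet module of $\pi_w$. So every exponent of $f$ along $P$, which is an automorphic character of $A_M$, restricts at $w$ to an exponent of that Jacquet module. The real part of an automorphic character of a split torus is determined by its restriction to one place.

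By Casselman's criterion and \cite[Th\'eor\`eme 1.7]{Aub}, this real part is a combination of the simple roots of $A_M$ in $N$ with strictly negative coefficients. That is Langlands' criterion for square-integrability \cite[I.4.11]{MW}.
\end{proof}

\subsection{Globalizations}\label{glob}
We use the following standard consequence of the Plancherel density theorem.

\begin{lemma}\label{shin}
Let $\dot F$ be totally real, and let $\dot E$ be $\dot F$ or a CM quadratic extension. Fix a parity and a dimension $m$. At finitely many finite places $v$, not split in $\dot E$, let $\phi_v$ be an $m$-dimensional multiplicity-free sum of irreducible (conjugate) self-dual representations of $L_{\dot E_v}$ of that parity. Suppose that one $\phi_v$ is irreducible. Then the $\phi_v$ are local components of a (conjugate) self-dual cuspidal representation of $GL_m(\AAA_{\dot E})$ of that parity.
\end{lemma}

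\begin{proof}
After a twist by a global character, the $\phi_v$ are discrete parameters of one quasi-split classical group over $\dot F$ with discrete series at the real places. Discrete series have positive Plancherel measure. So \cite[Section 5]{Shi} gives a cuspidal representation with components in these $L$-packets and with very regular infinitesimal character at infinity. The regularity makes its $A$-parameter generic, and the irreducible $\phi_v$ makes it simple. Compare \cite[Section 6.2]{Art} and \cite[Section 6.4]{GI2}.
\end{proof}

Now let $F$ be $p$-adic, and let $\psi=\sum_{i=1}^t\phi_i\boxtimes S_{d_i}$ have good parity, where the $\phi_i$ are irreducible but not necessarily distinct.

By weak approximation and Krasner's lemma, choose $(\dot F,\dot E)$ as in Lemma \ref{shin}, with a place $u$ where it is $(F,E)$ and with further non-split finite places $w_0,w_1,\dots,w_t$. In Case $O$ we take the $w_j$ to be $2$-adic, of such large degree that each $\dot F_{w_j}^\times$ has more than $\dim V$ quadratic characters. Globalize $\psi_F$, and the constant $c$ or the trace zero element defining the Whittaker data; these matter only up to squares. In Case $U$, also globalize $\chi_V$ and $\chi_W$, which is possible because $E^1$ is compact.

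Use Lemma \ref{shin} to find cuspidal representations $\dot\phi_i$ with component $\phi_i$ at $u$ and with the following components at the auxiliary places.
\begin{itemize}
\item At $w_0$ and $w_1$, each $\dot\phi_i$ is a sum of characters of the same parity as $\phi_i$. If $\phi_i$ is symplectic in Case $O$, we use irreducible two-dimensional symplectic representations of the Weil group instead. At each place, all these summands, for all $i$, are distinct from each other and from $\chi_W$.
\item If $\psi$ is tempered, we make the same choice at $w_j$ for $2\leq j\leq t$, except that $\dot\phi_1$ and $\dot\phi_j$ have exactly one character in common there.
\end{itemize}
Put $\Sigma=\{w_1,\dots,w_t\}$ if $\psi$ is tempered, and $\Sigma=\{w_1\}$ otherwise.

The sum $\dot\psi=\sum_i\dot\phi_i\boxtimes S_{d_i}$ is an elliptic parameter of $G(\dot V^+)$, where $\dot V^+$ is a global quasi-split space with $\dot V^+_u=V^+$. In Case $O$ its discriminant character is $\det\dot\psi$. The localizations $\psi_{w_0}$ and $\psi_{w_1}$ are separated. Write
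\[
\calS=\calS_{\dot\psi}=\bigoplus_{i=1}^t(\ZZ/2\ZZ)a_i,\qquad z=a_1+\dots+a_t.
\]
Every localization map sends $z$ to $z_{\psi_v}$. The map $\calS\to\calS_\psi$ is surjective, and the map $\calS\to\calS_{\psi_{w_1}}$ is injective. Hence, by Lemma \ref{separated}, the labels at $w_1$ restrict to all characters of $\calS$ on $H$, and to all characters of $\calS/\langle z\rangle$ on $G$.

Let $\pi_v^0$ be the base point of $\psi_v$. By (A5), the $\pi_v^0$ with $v\neq w_1$ are components of a discrete automorphic representation, since we can adjust the label at $w_1$. So every $\pi_v^0$ is unitary.

\section{Comparison of packets}\label{sec:comp}

We keep the local parameter $\psi$ of good parity and the globalization of Section \ref{glob}.

\subsection{First properties}

\begin{proposition}\label{descent}
\begin{enumerate}
\item Every discrete automorphic representation $\dot\sigma$ of $H$ with parameter $\theta(\dot\psi)$ has the form $\bigotimes_v\theta(\pi_v)$, where $\bigotimes_v\pi_v$ is a unitary representation of a global pure inner form of $G(\dot V^+)$.
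\item Every member of $\Pi_{\theta(\psi)}$ descends.
\end{enumerate}
\end{proposition}

\begin{proof}
For almost all $v$ we have $\dot\sigma_v=\theta(\pi_v^0)$ by \eqref{satake}, and this has rank $\dim V$. Let $V'$ and $\chi$ be as in (L2). The exponents in $\phi_{\psi_v}$ are less than $\frac12\dim V<\ell$ in absolute value. So the only term of exponent $\ell$ in the Satake parameter of $\dot\sigma_v$ is $\chi_{V}\nu^\ell$. Comparing with \eqref{satake} for $V'$ gives $\chi_{V'}=\chi_V$ in Case $O$ and $\chi=1$ in Case $U$. This proves (1).

For (2), put the given member at $u$ and the base points at all places other than $u$ and $w_1$. Choose the label at $w_1$ so that the product of all labels is $\epsilon_{\theta(\dot\psi)}$. The resulting representation is discrete automorphic by (A5), and (1) applies.
\end{proof}

Part (2) is now available for every parameter of good parity over every $p$-adic field. The same is therefore true of the next two corollaries.

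\begin{corollary}\label{base}
We have $\theta(\pi_\psi)=\sigma_{\theta(\psi)}$.
\end{corollary}

\begin{proof}
Let $\phi_0$ be the tempered part of $\phi_\psi$. The two base points have the form of $\pi$ and $\sigma$ in Lemma \ref{langlands}, with $\pi_0=\pi(\phi_0,1)$ and $\sigma_0=\sigma(\theta^{n-k}(\phi_0),1)$. The cuspidal exponents of the $\tau_i$ are at most $\frac12(\dim V-1)<\ell$ in absolute value. By (T), $\pi_0$ is a quotient of $\Theta_{V_0}(\sigma_0)$. By Lemma \ref{kudla}(2), it is then a quotient of $\Theta_{V_0}(\xi_\ell\chi_V\rtimes\sigma_0)$. Since $\sigma$ descends, Lemma \ref{langlands} applies.
\end{proof}

\begin{corollary}\label{indep}
Let $\psi$ be separated. For each character $\eta$ of $\calS_\psi$ there is a unitary representation $\pi_\eta$ of $G(V^+)$ or $G(V^-)$ such that $\theta^r(\pi_\eta)=\sigma_\eta^r$ for all $r>\dim V$.
\end{corollary}

\begin{proof}
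All $\sigma^r_\eta$ descend. Suppose that $\sigma_\eta^r=\theta^r(\pi_\eta)$. By Lemma \ref{separated}, $\sigma_\eta^{r+1}$ is the unique irreducible subrepresentation of $I=\chi_V\nu^{-\ell-1}\rtimes\sigma_\eta^r$. Lemma \ref{kudla}(2), applied to $H_{r+1}$, shows that $\pi_\eta$ is a quotient of $\Theta_V(I)$. So $\sigma_\eta^{r+1}=\theta^{r+1}(\pi_\eta)$ by Lemma \ref{rank}(2).
\end{proof}

\subsection{Comparison of multiplicities}
Let $w\in\Sigma$. Call a unitary representation $\pi_w$ of $G(\dot V_w^+)$ \emph{matched}, with label $\eta_w$, if $M^A_{\psi_w}(\pi_w)$ and all $M^r_{\psi_w}(\pi_w)$ are the one-dimensional representation $\eta_w$. By (A1) and Corollary \ref{base}, the base point is matched with trivial label.

\begin{proposition}\label{key}
Suppose that every character of $\calS/\langle z\rangle$ is a product $\prod_{w\in\Sigma}\eta_w|_\calS$ of labels of matched representations. Then Theorem \ref{main} holds for $\psi$.
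\end{proposition}

\begin{proof}
We regard all local multiplicity spaces as representations of $\calS$, and drop the parameters from the notation. This loses nothing at $u$, because $\calS\to\calS_\psi$ is surjective. By Proposition \ref{descent}(2) and Lemma \ref{rank}(1), only unitary representations at $u$ need to be considered. Put
\[
X^A=\epsilon_{\dot\psi},\qquad X^r=\epsilon_{\theta^r(\dot\psi)}\otimes\bigotimes_{v\notin\Sigma\cup\{u\}}M^r(\pi_v^0).
\]
Almost all factors of $X^r$ are trivial, by \eqref{satake}.

At each $v\in\Sigma\cup\{u\}$, choose a space $V_v=V_v^\pm$ and an irreducible unitary representation $\pi_v$ of $G(V_v)$. Take $\pi_v=\pi_v^0$ at all other places. Set
\[
m^\bullet=\dim\Big(X^\bullet\otimes\bigotimes_{v\in\Sigma\cup\{u\}}M^\bullet(\pi_v)\Big)^{\calS},
\]
where $\bullet=r$, or $\bullet=A$ if all $V_v=V_v^+$. By (A5), $m^r$ is the discrete multiplicity of $\bigotimes_v\theta^r(\pi_v)$ and $m^A$ is that of $\bigotimes_v\pi_v$.

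If an odd number of the $V_v$ are $V_v^-$, they do not come from a global space, so $m^r=0$ by Proposition \ref{descent}(1) and (L1). Otherwise they do come from a global space. Then Lemma \ref{L2} applies at $w_0$, by Lemma \ref{separated}, and gives $m^r=m_{disc}(\bigotimes_v\pi_v)$. Therefore
\begin{equation}\label{star}
\begin{gathered}
m^r\text{ is independent of }r;\qquad m^r=m^A\text{ if all }V_v=V_v^+;\\
m^r=0\text{ if exactly one }V_v=V_v^-.
\end{gathered}
\end{equation}
We use \eqref{star} three times. Write $\pi$ for the representation at $u$.

\smallskip
\emph{Step 1: dimensions.} Let $V_u=V^+$. Put the representation $\pi_\eta$ of Corollary \ref{indep} at $w_1$ and the base points at the other places of $\Sigma$. Let $N$ be the index of $\calS$ in $\calS_{\psi_{w_1}}$, so that each character of $\calS$ has $N$ extensions $\eta$. The sum of $m^r$ over all $\eta$ is then $N\dim X^r\dim M^r(\pi)$.

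By \eqref{star}, each term is zero or equals the corresponding $m^A$. The $\pi_\eta$ are distinct. By Lemma \ref{separated}, the sum of $m^A$ over all representations at $w_1$ is $N\dim M^A(\pi)$, since $z$ acts trivially on $X^A\otimes M^A(\pi)$. Hence
\begin{equation}\label{ineq}
\dim X^r\cdot\dim M^r(\pi)\leq\dim M^A(\pi).
\end{equation}

\emph{Step 2: labels.} Put matched representations at the places of $\Sigma$. By the hypothesis, \eqref{star} determines the multiplicity in $X^r\otimes M^r(\pi)$ of every character trivial on $z$:
\begin{equation}\label{labels}
\big(X^r\otimes M^r(\pi)\big)^z\simeq\begin{cases}X^A\otimes M^A(\pi)&\text{if }V_u=V^+,\\0&\text{if }V_u=V^-.\end{cases}
\end{equation}
Take $\pi=\pi_\psi$. Then $M^A(\pi)$ and $M^r(\pi)$ are both the trivial character, by (A1) and Corollary \ref{base}. So $X^r$ contains $X^A$ by \eqref{labels}, and has dimension at most one by \eqref{ineq}. Thus $X^r=X^A$, a character trivial on $z$.

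For general $\pi$ on $V^+$, \eqref{labels} now says $M^r(\pi)^z\simeq M^A(\pi)$, and \eqref{ineq} gives $M^r(\pi)\simeq M^A(\pi)$. For $\pi$ on $V^-$ it says $M^r(\pi)^z=0$. These are parts (2) and (3) of the theorem.

\smallskip
\emph{Step 3: independence of $r$.} Let $V_u$ be either space, and choose the other components as in Step 1. Then $m^r$ is the multiplicity of the character $X^A\cdot\eta|_\calS$ in $M^r(\pi)$. It is independent of $r$ by \eqref{star}, and every character of $\calS$ arises in this way. This is part (1).
\end{proof}

\section{Completion of the proof}\label{sec:end}

It remains to find enough matched representations, and then to remove the assumption of good parity.

\subsection{Tempered parameters of good parity}\label{tempered}
Let $\psi$ be tempered of good parity, and let $2\leq j\leq t$. We work over the completion at $w_j$. There the parameter is $\chi+\phi_0+\chi$, where $\chi$ is the character shared by $\dot\phi_1$ and $\dot\phi_j$, and $\phi_0$ is separated and does not contain $\chi$. This parameter is tempered and its image under $\theta$ is co-tempered. So on both groups each possible label occurs exactly once, and the same holds for $\phi_0$.

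Let $\pi_0$ and $\sigma_0$ be the base points of $\phi_0$ and $\theta^{r-1}(\phi_0)$. By (A2),
\[
\chi\rtimes\pi_0=\pi_+\oplus\pi_-,\qquad\chi\chi_W^{-1}\chi_V\rtimes\sigma_0=\sigma_+\oplus\sigma_-,
\]
where the labels of $\pi_\pm$ and $\sigma_\pm$ are $\pm1$ on the basis element of $\chi$ and trivial on the others. In particular $\pi_+$ and $\sigma_+$ are the base points.

Corollary \ref{base} and Lemma \ref{rank}(1) give $\Theta_{V_0}(\sigma_0)=\pi_0$ and $\Theta_V(\sigma_+)=\pi_+$. Lemma \ref{kudla}(1) then gives
\[
\pi_+\oplus\Theta_V(\sigma_-)\simeq\pi_+\oplus\pi_-.
\]
So $\sigma_-=\theta^r(\pi_-)$ for every $r$, and $\pi_-$ is matched. Its label, restricted to $\calS$, is $-1$ on $a_1$ and $a_j$ and $1$ on the other $a_i$. As $j$ varies, these characters generate the dual of $\calS/\langle z\rangle$. Taking $\pi_+$ or $\pi_-$ at each $w_j$, and the base point at $w_1$, we see that Proposition \ref{key} applies. The theorem is proved for tempered parameters of good parity, over every $p$-adic field.

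\subsection{Parameters of good parity}
Let $\psi$ be any parameter of good parity. We work over the completion at $w_1$, with the notation of Lemma \ref{separated}. By Proposition \ref{key}, it suffices to show that $\theta^r(\pi^A_\eta)=\sigma^r_\eta$ for every $\eta$ trivial on $z_{\psi_{w_1}}$.

Put $\pi_0=\pi(\phi_\eta,\eta)$ and $\sigma_0=\sigma(\theta^{n-k}(\phi_\eta),\eta)$. By (A1), the representation
\[
\sigma_1=L(\chi_V\nu^{-\ell},\dots,\chi_V\nu^{-1};\sigma_0)
\]
lies in $\Pi_{\theta^{r-k}(\phi_\eta)}$ with label $\eta$, and it descends by Proposition \ref{descent}(2). The theorem holds for the tempered parameter $\phi_\eta$, by Section \ref{tempered}. Part (3) shows that $\sigma_1$ comes from $V_0^+$, and part (2) then shows that $\sigma_1=\theta^{r-k}(\pi_0)$.

Since $\sigma_1$ embeds in $\xi_\ell\chi_V\rtimes\sigma_0$, it follows that $\pi_0$ is a quotient of $\Theta_{V_0}(\xi_\ell\chi_V\rtimes\sigma_0)$. Lemma \ref{langlands}, applied to the data of Lemma \ref{separated}, now gives $\theta^r(\pi_\eta^A)=\sigma_\eta^r$.

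\subsection{General parameters}
Write $\psi=\psi_1+\psi_0+\psi_1^*$, where $\psi_0$ is the part of good parity, so that $\calS_{\psi_0}=\calS_\psi$ and $z_{\psi_0}=z_\psi$. Let $\tau\chi_W$ be the unitary representation of $GL_k(E)$ attached to $\psi_1$. Its cuspidal exponents are less than $\ell$ in absolute value. By (A2),
\[
\Pi_{\theta^r(\psi)}=\tau\chi_V\rtimes\Pi_{\theta^{r-k}(\psi_0)}.
\]
Apply $\Theta_V$ to each $\calS_\psi$-isotypic part. By Lemma \ref{kudla}(1), the result is zero if $V_0$ does not exist. Otherwise, by Proposition \ref{descent}(2) and Lemma \ref{rank}(1), it is $\tau^*\chi_W\rtimes\Pi^{\theta,r-k}_{\psi_0}(G(V_0))$. This is unitary, hence semisimple. So the big lift of each member of $\Pi_{\theta^r(\psi)}$ equals its small lift, and
\[
\Pi_\psi^{\theta,r}(G)=\tau^*\chi_W\rtimes\Pi_{\psi_0}^{\theta,r-k}(G(V_0)),
\]
with the right side zero if $V_0$ does not exist.

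Parts (1) and (3) for $\psi$ now follow from the same parts for $\psi_0$. If $V=V^+$, the right side is $\tau^*\chi_W\rtimes\Pi_{\psi_0}$, which is $\Pi_\psi$ by (A2). This proves Theorem \ref{main}.\qed

\end{document}
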